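\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudospherical surfaces with finitely many singular curves]{Hilbert's theorem with singularities:\\ pseudospherical surfaces with finitely many singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Hilbert's theorem, every weakly complete wave front of curvature $-1$ in Euclidean 3-space has singularities. We classify the simply connected ones whose singular set consists, outside a compact set, of finitely many spacelike, timelike or null curves. They are exactly the surfaces obtained from a straight line by finitely many B\"acklund transformations. If $n$ transformations are needed, the singular set has $4n-2$ ends. No decay, energy or analyticity assumption is made. We also prove that every complete annular end of curvature $-1$ is an end of the pseudosphere. Thus the pseudosphere and its finite coverings are the only non-compact weakly complete pseudospherical wave fronts with compact singular set.
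\end{abstract}

\keywords{B\"acklund transformations, constant Gauss curvature, Hilbert's theorem, pseudospherical surfaces, sine-Gordon equation, singularities, solitons, wave fronts, wave maps.}
\subjclass[2020]{Primary 53A05; Secondary 37K35, 53C43, 57R45}
\maketitle

\section{Introduction}

This paper is about the singular set of a pseudospherical surface taken as a whole. A wave map $N$ from a Lorentz surface to $\mathbb S^2$ is locally the Gauss map of a surface $f$ in $\R^3$ with curvature $-1$ at its regular points. When $(f,N)$ is an immersion, $f$ is a \emph{wave front}, and it is \emph{weakly complete} if $|df|^2+|dN|^2$ is a complete metric. The simply connected weakly complete wave fronts correspond to the smooth solutions of $\omega_{xy}=\sin\omega$ on the whole plane, and the singular set is $\Sigma=\{\sin\omega=0\}$. Hilbert \cite{Hilbert} proved that $\Sigma$ is never empty.

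The local structure of $\Sigma$ has been studied in detail. Ishikawa and Machida \cite{IM} found the generic singularities, and Brander \cite{Brander} constructed surfaces with a prescribed singular curve. Brander and Tari \cite{BT} found the generic bifurcations and showed that every formally admissible jet of a wave map is realized, so locally there is a great deal of freedom. Hilbert's theorem leaves a global question open: \emph{how simple can the singular set be, and which surfaces have only finitely many singular curves?}

We say that $\Sigma$ has \emph{finite type} if, outside a compact set, it is covered by finitely many sets that are monotone in the null coordinates $(x,y)$. Any spacelike, timelike or null curve is such a set. Our main result is Theorem \ref{thm:main}: \emph{the singular set has finite type if and only if the surface is obtained from a straight line by finitely many B\"acklund transformations and is not itself a line. If $n$ transformations are needed, then $\Sigma$ has exactly $4n-2$ ends.} A condition on the shape of the singular set therefore selects the classical surfaces of Bianchi and B\"acklund from a family that depends on two arbitrary functions. The smallest possible number of ends is two, and it characterizes the pseudosphere and Dini's surfaces.

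In \S\ref{sec:basic} we collect the facts that we need about the sine-Gordon equation and its multi-solitons. The core of the paper is \S\ref{sec:tame}, where we prove a Liouville theorem: a solution whose area is concentrated along finitely many monotone sets is a multi-soliton (Theorem \ref{thm:tame}). The idea that a solution which does not disperse must be made of solitons is familiar from inverse scattering \cite{AKNS} and from Liouville theorems such as \cite{MM}. For sine-Gordon data in weighted Sobolev spaces, the long-time behaviour is described in \cite{CLL}. Our solutions, however, are arbitrary smooth ones. At the outset they have no scattering data, and $\omega$ might jump between $0$ and $\pi$ infinitely often on every null line. We get around this by transporting the Lax frame along staircases that avoid the singular curves except in a bounded number of places. This gives a bound in a Wiener algebra which is uniform under Lorentz boosts, and which shows that there is no reflection at any frequency.

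In \S\ref{sec:count} we find the singular set of a multi-soliton near infinity, allowing multiple eigenvalues, and complete the classification. The closest earlier result that we know is that of Liu and Wei \cite{LW}, who showed that the finite Morse index solutions of the \emph{elliptic} equation $-\Delta u=\sin u$, $|u|<\pi$, are multi-solitons. The regularity and the exponential decay available for that equation have no a priori counterpart here.

In \S\ref{sec:ends} we consider compact singular sets on surfaces that need not be simply connected. This includes the complete fronts of \cite{SUY}, which form large families in the flat case \cite{KUY,MU}. A complete end with $K\le-1$ is known to have finite area and to be asymptotic to a half-line; see Mendon\c ca \cite{Mendonca} and G\'alvez, Mart\'inez and Teruel \cite{GMT}. We prove that for $K=-1$ it coincides near infinity with an end of the pseudosphere (Theorem \ref{thm:ends}). The pseudosphere is then the only non-compact complete pseudospherical wave front, up to coverings.

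Concluding remarks: the surfaces of finite type are analytic and form countably many finite-dimensional families. Hence the local freedom found in \cite{BT} can be used only at the price of a singular set of infinite type. Our results concern wave fronts, not general frontals. Also, finite type restricts how often a singular curve changes its causal character. We do not know whether it is enough to assume that there are finitely many cuspidal edges and finitely many other singular points.

\section{Basic properties of weakly complete wave fronts and of multi-solitons}\label{sec:basic}

\subsection{Wave fronts and the sine-Gordon equation}

All maps are smooth and all surfaces are connected. In null coordinates, the surface associated to a wave map $N$ is given by $f_x=N\times N_x$ and $f_y=-N\times N_y$. It is a wave front when $N_x$ and $N_y$ do not vanish \cite[\S2]{BT}. We can then choose the coordinates so that $|N_x|=|N_y|=1$. The angle $\omega$ from $f_x$ to $f_y$ satisfies
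\begin{equation}\label{eq:sg}
\omega_{xy}=\sin\omega,
\end{equation}
and $|df|^2+|dN|^2=2(dx^2+dy^2)$. So the universal cover of a weakly complete wave front is the whole $(x,y)$-plane. Conversely, a solution of \eqref{eq:sg} on $\R^2$ determines such a front up to congruence. The constant solutions give a straight line.

A \emph{rectangle} is a product $Q$ of two open intervals, bounded or not. We write $|Q|$ for its Lebesgue measure, and $\Area(Q)=\iint_Q|\sin\omega|\,dx\,dy$ for its area on the surface. Part (i) of the next lemma is Hazzidakis' estimate, on which the usual proof of Hilbert's theorem rests.

\begin{lemma}\label{lem:haz}
{\rm (i)} If a rectangle $Q$ does not meet $\Sigma$, then $\Area(Q)\le2\pi$.

{\rm (ii)} Suppose that $I$ is bounded and $\Area((x_0,\infty)\times I)<\infty$. Then there are $x_\nu\to\infty$ such that $e^{i\omega(x_\nu,\cdot)}$ converges uniformly on $\bar I$ to one of the constants $\pm1$.
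\end{lemma}

\begin{proof}
The integral of $\sin\omega$ over a bounded rectangle is the alternating sum of the values of $\omega$ at its corners. In (i) these values lie in an interval of length $\pi$.

In (ii), the same identity shows that $\omega(x,y)-\omega(x,y_0)$, with $y_0\in I$ fixed, converges uniformly on $\bar I$ as $x\to\infty$. Choose $x_\nu$ so that $\int_I|\sin\omega(x_\nu,\cdot)|\to0$ and $e^{i\omega(x_\nu,y_0)}$ converges. The limit of $e^{i\omega(x_\nu,\cdot)}$ is then continuous with values in $\{\pm1\}$.
\end{proof}

A set $\Gamma\subset\R^2$ is \emph{monotone} if $(x-x')(y-y')\ge0$ for all pairs of its points, or if $(x-x')(y-y')\le0$ for all such pairs. The set $\Sigma$ has \emph{finite type} if it lies in the union of a compact set and finitely many monotone sets.

\subsection{The Lax system}

Let $\sigma_1,\sigma_3$ be the real Pauli matrices, let $R_\phi$ be the rotation through $\phi$, and put $J=R_{\pi/2}$ and $S_\phi=R_\phi\sigma_3=\cos\phi\,\sigma_3+\sin\phi\,\sigma_1$. For $a\in\C\setminus\{0\}$, equation \eqref{eq:sg} is the compatibility condition of
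\begin{equation}\label{eq:psi}
\psi_x=\frac a2S_\omega\psi,\qquad \psi_y=\Big(\frac1{2a}\sigma_3+\frac{\omega_y}2J\Big)\psi .
\end{equation}
In terms of $\chi=R_{-\omega/2}\psi$, the system reads
\begin{equation}\label{eq:chi}
\chi_x=\Big(\frac a2\sigma_3-\frac{\omega_x}2J\Big)\chi,\qquad \chi_y=\frac1{2a}S_{-\omega}\chi .
\end{equation}
The determinant of two solutions is constant, and for imaginary $a$ so is the norm of a solution. If $\psi(a)$ solves \eqref{eq:psi}, so does $J\psi(-a)$. We use two further symmetries:
\begin{equation}\label{eq:sym}
\begin{aligned}
&\psi(-x,-y;-a)\ \text{ solves \eqref{eq:psi} for the solution }\omega(-x,-y),\\
&\chi(y,x;1/a)\ \text{ solves \eqref{eq:psi} for the solution }-\omega(y,x).
\end{aligned}
\end{equation}
\emph{Reversing $y$} replaces $\omega$ by $\omega(x,-y)+\pi$ and does not change the surface. The \emph{boosts} $\omega(x/\kappa,\kappa y)$, $\kappa>0$, also solve \eqref{eq:sg}. Throughout, $\theta=ax+y/a$.

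\subsection{Multi-solitons and B\"acklund transformations}

The material here is classical; see \cite{ADM,Date,RS,TU}. We give proofs because we need a precise form that includes multiple eigenvalues.

We call $\omega$ an \emph{$n$-soliton} if \eqref{eq:psi} has a solution $\psi=e^{\theta/2}p$, where $p=\sum p_\nu(x,y)a^\nu$ is a polynomial in $a$ with coefficients in $\R^2$, and $p(0,0;\cdot)$ has degree $n$ and coprime components. A \emph{multi-soliton} is a solution that is an $n$-soliton for some $n\ge0$, possibly after reversing $y$.

For imaginary $a$, the norm $|p|$ does not depend on $(x,y)$. Hence the coefficients of $p$ are bounded, its degree is $n$ everywhere, and $p_0$ never vanishes. The determinant of two such solutions is constant and $O(e^\theta)$, so it is zero. Thus $p$ is unique up to a constant factor. The extreme powers of $a$ in \eqref{eq:psi} give
\begin{equation}\label{eq:extreme}
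S_\omega p_n=p_n,\qquad \sigma_3p_0=p_0 .
\end{equation}
In particular, the $0$-solitons are the constants in $2\pi\Z$. The polynomial
\[
\Omega(a)=p(a)^Tp(-a)=\det\big(\psi(a),J\psi(-a)\big)
\]
does not depend on $(x,y)$. It is real, even, of degree $2n$, and positive on $i\R$. Its roots $a_1,\dots,a_g$ with $\re a_j>0$ form the \emph{spectrum} of $\omega$. We write $n_j$ for their multiplicities, and $\Delta(a)=\prod(a-a_j)^{n_j}$.

A solution $\omega'=\omega-2\gamma$ is a \emph{B\"acklund transform} of $\omega$, with parameter $b\in\R\setminus\{0\}$, if
\begin{equation}\label{eq:back}
\gamma_x=b\sin(\omega-\gamma),\qquad(\omega-\gamma)_y=b^{-1}\sin\gamma .
\end{equation}
This is the analytic form of the classical transformation of surfaces. In this situation $\omega$ is the transform of $\omega'$ with parameter $-b$.

\begin{proposition}\label{prop:back}
A solution is an $n$-soliton with real spectrum if and only if it is obtained from a constant in $2\pi\Z$ by $n$ B\"acklund transformations and no fewer.
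\end{proposition}

\begin{proof}
Comparing powers of $a$ shows that, under \eqref{eq:back}, the matrix $G=aR_{-\gamma}-b\sigma_3$ takes solutions of \eqref{eq:psi} for $\omega$ to solutions for $\omega'$. Also $G(a)^TG(-a)=(b^2-a^2)I$. Dividing $Gp$ by the common factor of its components, we see that a transform of an $n$-soliton with real spectrum is an $n'$-soliton with real spectrum, where $n'\le n+1$.

Conversely, let $b$ be a real point of the spectrum, and let $\gamma/2$ be the polar angle of the non-zero real vector $\psi(b)$. Then \eqref{eq:psi} gives \eqref{eq:back}. As $p(-b)\perp p(b)$, the polynomial $Gp=R_{-\gamma}(a-bS_\gamma)p$ vanishes at $a=\pm b$. Dividing by $a^2-b^2$ lowers the degree to $n-1$. The result follows by induction.
\end{proof}

\begin{proposition}\label{prop:tau}
Let $\omega$ be an $n$-soliton, $n\ge1$. There is a unit $c$ of $\R[a]/(\Delta)$ with the following property. Let $\tau(x,y)$ be the determinant of the map
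\[
\Lambda:\ h(a)\mapsto h(a)+i\,c(a)e^{\theta}h(-a)\pmod\Delta
\]
on complex polynomials of degree less than $n$. Then $\tau$ never vanishes, and $\omega\equiv4\arg\tau$ modulo $2\pi$.
\end{proposition}

\begin{proof}
At the origin, $p(a)$ and $Jp(-a)$ do not vanish at any $a_j$, and their determinant is divisible by $\Delta$. So $Jp(-a)\equiv c\,p(a)$ modulo $\Delta$ for a real unit $c$. Since \eqref{eq:psi} is linear and holomorphic in $a$, we have $J\psi(-a)\equiv c\,\psi(a)$ at every point. Write $p=(p^1,p^2)$ and $q(a)=p^1(-a)+ip^2(-a)=\sum q_\nu a^\nu$. The congruence becomes $\Lambda q=0$, with $\Lambda$ extended to all polynomials.

Now $\Lambda(ah)=a\bar\Lambda h$, where $\bar\Lambda$ has $-i$ in place of $i$. Cramer's rule therefore gives $q_0\tau=\Delta(0)q_n\bar\tau$. By \eqref{eq:extreme}, $q_0$ and $e^{-i\omega/2}q_n$ are real and non-zero. Hence $e^{i\omega}=(\tau/\bar\tau)^2$ wherever $\tau\ne0$.

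Finally, suppose that $\Lambda h=0$ and $\deg h<n$, and let $\bar h$ have the conjugate coefficients. Then $h(a)\bar h(-a)+\bar h(a)h(-a)$ is even, divisible by $\Delta$ and of degree less than $2n$, so it is zero. At $a=ik$ it equals $|h(ik)|^2+|h(-ik)|^2$. Thus $h=0$.
\end{proof}

\section{A Liouville theorem for the sine-Gordon equation}\label{sec:tame}

We call a solution of \eqref{eq:sg} on $\R^2$ \emph{tame} if there are monotone sets $\Gamma_1,\dots,\Gamma_m$ and a constant $A$ such that every rectangle disjoint from $\bigcup\Gamma_i$ has area at most $A$. Such rectangles are called \emph{free}.

If $\Sigma$ has finite type, then $\omega$ is tame. Indeed, enclose the compact set in a closed square $Q_0$. Removing $Q_0$ from a free rectangle leaves, up to a set of measure zero, at most four rectangles that miss $\Sigma$. So $A=8\pi+\Area(Q_0)$ will do.

\begin{theorem}\label{thm:tame}
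Every tame solution is a multi-soliton.
\end{theorem}

The converse is Proposition \ref{prop:converse}. In this section $\omega$ is tame, and $C$ denotes constants that depend only on $m$ and $A$. These two numbers are unchanged by translations, by boosts, by reversing $y$ and by the symmetries \eqref{eq:sym}.

\subsection{Free rectangles}

\begin{lemma}\label{lem:free}
{\rm (i)} Let $I_0,\dots,I_m$ be disjoint open intervals. One can remove at most $2m(m+1)$ points from $\R$ so that, for each remaining interval $I$, one of the rectangles $I\times I_j$ is free.

{\rm (ii)} For every bounded rectangle, $\Area(Q)\le C|Q|^{1/2}$.

{\rm (iii)} The function $\sin\omega$ is integrable on almost every horizontal line and on almost every vertical line.
\end{lemma}

\begin{proof}
(i) Let $K_{ij}$ be the convex hull of the projection of $\Gamma_i\cap(\R\times I_j)$ to the $x$-axis. For fixed $i$, these intervals have disjoint interiors, because $\Gamma_i$ is monotone. Remove all their endpoints. A remaining interval meets at most one $K_{ij}$ for each $i$, so some $j$ is left over.

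(ii) Cut $Q$ into $r$ equal columns, and form the corresponding hulls on the $y$-axis. Remove from each column its parts over its $m$ hulls. The removed parts have total measure at most $m|Q|/r$, and at most $m+1$ free rectangles remain in each column. So $\Area(Q)\le(m+1)Ar+m|Q|/r$. Take $r=\lceil|Q|^{1/2}\rceil$ if $|Q|\ge1$; otherwise use $\Area(Q)\le|Q|$.

(iii) By (i), all but at most $m$ values of $y$ have a neighbourhood $I$ such that some $(x_0,\infty)\times I$ is free. The same holds in the other three directions. Now apply Fubini's theorem.
\end{proof}

\subsection{Transport along null lines}

Let $a=ik$ with $k>0$. For $X,X'\in\R^2$, define $T(X,X')\in SU(2)$ by $\chi(X')=T(X,X')\chi(X)$ for all solutions of \eqref{eq:chi}. It can be computed along any path from $X$ to $X'$. If $X=(x,y)$ and $X'=(x',y)$, let
\[
H(x,x')=R_{\omega(X')/2}\,T(X,X')\,R_{-\omega(X)/2}
\]
be the corresponding matrix for \eqref{eq:psi}. Put $D(s)=\exp(is\sigma_3/2)$. On a horizontal and on a vertical segment respectively, Duhamel's formula gives
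\begin{equation}\label{eq:duh}
\Big\|H-D\Big(k\!\int\!\cos\omega\Big)\Big\|\le\frac k2\int|\sin\omega|,\qquad
\Big\|T-D\Big(-\frac1k\!\int\!\cos\omega\Big)\Big\|\le\frac1{2k}\int|\sin\omega| .
\end{equation}

Let $\W$ be the Wiener algebra of scalar or matrix functions on $[1,2]$ of the form $F(k)=\int e^{ik\xi}\,d\lambda(\xi)$, with $\lambda$ a finite measure. The norm $\|F\|_\W$ is the infimum of the total variations of such $\lambda$. It is submultiplicative, and $k,1/k\in\W$.

Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} says that $|\int e^{i\phi}|\le C\delta^{-1/2}$ on any interval where $|\phi''|\ge\delta$. Applied to $\phi=k\xi-\zeta/2k$, it gives
\begin{equation}\label{eq:vdc}
\Big|\int_1^2F(k)e^{-i\zeta/2k}\,dk\Big|\le C\|F\|_\W\,|\zeta|^{-1/2}\qquad(\zeta\in\R\setminus\{0\}).
\end{equation}

\begin{lemma}\label{lem:stair}
If $X$ and $X'$ lie on the same horizontal line, then $\|T(X,X')\|_\W\le C$.
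\end{lemma}

\begin{proof}
On a horizontal segment, iterate Duhamel's formula. The $\nu$th term is $(ik/2)^\nu$ times the integral, over a simplex, of $\sin\omega(x_1,y)\cdots\sin\omega(x_\nu,y)$ times a matrix of the form $D(k\xi)\sigma_1^\nu$. This matrix has norm at most $2$ in $\W$. Hence $\|T\|_\W=\|H\|_\W\le2\exp(C\int|\sin\omega|)$. On a vertical segment of length $l$, Picard iteration in \eqref{eq:chi} gives $\|T\|_\W\le e^{Cl}$.

Let $y$ be the height of $X$ and $X'$, and apply Lemma \ref{lem:free}(i) to $I_j=(y+j,y+j+1)$. This cuts the $x$-interval between $X$ and $X'$ into at most $2m(m+1)+1$ pieces. Above each piece there is a free rectangle of height one, and hence a horizontal segment on which $\int|\sin\omega|\le A$. Join these segments to each other, and to $X$ and $X'$, by vertical segments of length at most $m+1$. Computing $T(X,X')$ along this staircase gives the bound.
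\end{proof}

For a continuous map $T:[1,2]\to SU(2)$ with first column $(\alpha,\beta)$, put
\[
\mu(T)=\min\big(\|\alpha\|_{L^2},\|\beta\|_{L^2}\big).
\]
This is small when $T$ is nearly diagonal, or nearly antidiagonal, across the interval. Matrix multiplication shows that
\begin{equation}\label{eq:mu}
\mu(TT')\le\mu(T)+\mu(T'),\qquad\mu(T^{-1})=\mu(T),\qquad\mu(R_{\phi/2})\le|\sin\phi| .
\end{equation}
We write $\mu_\kappa(H)$ for the value of $\mu$ on $k\mapsto H(\kappa k)$. The next lemma is the key step. Notice that it assumes nothing about the values of $\omega$ in the long stretch between $x_1$ and $x_2$.

\begin{lemma}\label{lem:key}
For each $\eps>0$ there is $L=L(m,A,\eps)\ge2$ with the following property. If $\kappa>0$ and
\[
\kappa\int_{x_j}^{x_j+L/\kappa}|\sin\omega(x,y)|\,dx\le\eps\qquad(j=1,2),
\]
then $\mu_\kappa(H(x_1,x_2))\le9\eps$ at height $y$.
\end{lemma}

\begin{proof}
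After a boost and a translation, $\kappa=1$ and $y=0$. Let $h$ be large, to be fixed below, and put $Y=(m+1)h$. By Lemma \ref{lem:free}(i), there is an interval $(y_1,y_2)\subset(0,Y)$ of length $h$ such that some $(x_0,\infty)\times(y_1,y_2)$ is free. By Lemma \ref{lem:haz}(ii), there is $z^*$ with
\[
\int_{y_1}^{y_2}|\sin\omega(z^*,\cdot)|\le\eps,\qquad|\eta^*|\ge\frac h2,\quad\text{where }\eta^*=\int_{y_1}^{y_2}\cos\omega(z^*,\cdot).
\]
By Lemma \ref{lem:free}(ii), the mean value of
\begin{equation}\label{eq:good}
|\sin\omega(z,0)|+\int_0^Y|\sin\omega(z,\cdot)|
\end{equation}
over $z\in[x_j,x_j+L]$ is at most $\eps/L+C(Y/L)^{1/2}$. If $L$ is large in terms of $h$, we can therefore choose $z_j\in[x_j,x_j+L]$ at which \eqref{eq:good} is at most $\eps$.

Let $z$ be $z_1$ or $z_2$, and put $\eta=\int_{y_1}^{y_2}\cos\omega(z,\cdot)$. For $l=1,2$, let $T_l$ be the transport from $(z,y_l)$ to $(z^*,y_l)$, with first column $(\alpha_l,\beta_l)$. Compute $T_2$ along the other three sides of the rectangle. By \eqref{eq:duh}, it is within $\eps$ of $D(-\eta^*/k)\,T_1\,D(\eta/k)$. Thus
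\[
|\alpha_2-e^{i(\eta-\eta^*)/2k}\alpha_1|\le\eps,\qquad|\beta_2-e^{i(\eta+\eta^*)/2k}\beta_1|\le\eps .
\]
One of the numbers $\zeta=\eta\mp\eta^*$ has $|\zeta|\ge h/2$. Let $F_1,F_2$ be the corresponding entries. Lemma \ref{lem:stair} bounds $\|F_2\bar F_1\|_\W$, so \eqref{eq:vdc} gives
\[
\|F_1\|_{L^2}^2\le\eps\|F_1\|_{L^2}+\Big|\int_1^2F_2\bar F_1e^{-i\zeta/2k}\,dk\Big|\le\eps\|F_1\|_{L^2}+Ch^{-1/2}.
\]
Fix $h$ so that $Ch^{-1/2}\le2\eps^2$. Then $\mu(T_1)\le\|F_1\|_{L^2}\le2\eps$.

Now go from $(z_1,0)$ to $(z_2,0)$ through $(z_1,y_1)$, $(z^*,y_1)$ and $(z_2,y_1)$. By \eqref{eq:duh} and \eqref{eq:mu}, this transport has $\mu\le5\eps$, and so $\mu(H(z_1,z_2))\le7\eps$. Finally, $\mu(H(x_j,z_j))\le\eps$ by \eqref{eq:duh}.
\end{proof}

\subsection{The limit of $\omega$ along null lines}

Integrability of $\sin\omega$ on a line does not prevent $\omega$ from jumping quickly between $0$ and $\pi$. We exclude this by letting $\kappa$ run from low to high frequencies.

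\begin{lemma}\label{lem:parity}
Let $I$ be a bounded horizontal or vertical segment. One of the sets $I\cap\{\cos\omega\ge0\}$ and $I\cap\{\cos\omega<0\}$ has length at most $C\int_I|\sin\omega|$.
\end{lemma}

\begin{proof}
We may assume that $I$ is horizontal and that $s=\int_I|\sin\omega|>0$. Take $\eps=1/20$ in Lemma \ref{lem:key}. Let $I'$ be the set of $x\in I$ such that $x+2Ls\in I$ and the mean of $|\sin\omega|$ over $[x,x+l]$ is at most $\eps/L$ for all $0<l\le2Ls$. By the Hardy--Littlewood maximal inequality, $I\setminus I'$ has length at most $Cs$. It is enough to show that $\cos\omega$ has one sign on $I'$.

Let $x_1,x_2\in I'$, and let $(\alpha,\beta)$ be the first column of $H(x_1,x_2)$. The function $B(\kappa)=\int_1^2|\beta(\kappa k)|^2dk$ is continuous. Lemma \ref{lem:key} applies for every $\kappa\ge\kappa_0=1/(2s)$, and shows that $B(\kappa)\ne1/2$. By \eqref{eq:duh}, $B(\kappa_0)\le1/4$. Hence $B(\kappa)<1/2$ for all $\kappa\ge\kappa_0$.

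On the other hand, $J$ is antidiagonal, so an integration by parts in the first equation of \eqref{eq:chi} gives $T=D(k(x_2-x_1))+O(1/k)$ as $k\to\infty$. If $\omega_1,\omega_2$ are the values of $\omega$ at $x_1,x_2$, it follows that
\[
|\alpha|\le\Big|\cos\frac{\omega_1}2\cos\frac{\omega_2}2\Big|+\Big|\sin\frac{\omega_1}2\sin\frac{\omega_2}2\Big|+O(1/k).
\]
We have $|\sin\omega_j|\le\eps$. If $\cos\omega_1$ and $\cos\omega_2$ had opposite signs, we would get $|\alpha|\le2\eps+O(1/k)$, and then $B(\kappa)>1/2$ for large $\kappa$.
\end{proof}

\begin{proposition}\label{prop:L1}
After possibly reversing $y$, the function $d=\dist(\omega,2\pi\Z)$ is integrable on almost every horizontal line and on almost every vertical line.
\end{proposition}

\begin{proof}
Let $u$ be the indicator function of $\{\cos\omega\ge0\}$. On a bounded rectangle $Q$, let $E_x$ and $E_y$ denote averaging in $x$ and in $y$, and put $u_Q=E_xE_yu$. By Lemmas \ref{lem:parity} and \ref{lem:free}(ii),
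\[
2u_Q(1-u_Q)|Q|=\|u-u_Q\|_{L^1}\le\|u-E_xu\|_{L^1}+\|u-E_yu\|_{L^1}\le C|Q|^{1/2}.
\]
The rectangles with $|Q|$ greater than a given number form a connected set, on which $u_Q$ is continuous. So, as $|Q|\to\infty$, either $u_Q\to1$ uniformly or $u_Q\to0$ uniformly. Reversing $y$ if necessary, we have the first case.

On almost every horizontal line $\sin\omega$ is integrable, and then Lemma \ref{lem:parity} shows that $\{u=0\}$ or $\{u=1\}$ has finite length. Suppose that $\{u=1\}$ has finite length for a set of heights of positive measure in a bounded interval $I$. Then $u_Q$ does not tend to $1$ for $Q=(0,l)\times I$ as $l\to\infty$, a contradiction. So $1-u$ is integrable on almost every horizontal line, and likewise on almost every vertical line. Finally, $d\le\frac\pi2|\sin\omega|+\pi(1-u)$.
\end{proof}

\subsection{Construction of a polynomial solution}

We now reverse $y$ if necessary, and translate so that $d$ is integrable on both axes. The following is the usual Jost solution, together with a bound on the whole plane. We write $e_1=(1,0)^T$.

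\begin{lemma}\label{lem:jost}
For $\re a\ge0$, $a\ne0$, there is a solution $\psi^\leftarrow$ of \eqref{eq:psi} such that $e^{-ax/2}\psi^\leftarrow(x,0)\to e_1$ as $x\to-\infty$, and $|e^{-\theta/2}\psi^\leftarrow|\le1$ on $\R^2$. Its value $w^\leftarrow(a)$ at the origin is holomorphic for $\re a>0$ and real for real $a$. It is continuous and non-zero for $\re a\ge0$, with $w^\leftarrow(0)=e_1$.
\end{lemma}

\begin{proof}
On the $x$-axis, put $\psi^\leftarrow=e^{ax/2}v$, where
\[
v(x)=e_1+\frac a2\int_{-\infty}^x\operatorname{diag}\big(1,e^{-a(x-x')}\big)\,(S_{\omega(x',0)}-\sigma_3)\,v(x')\,dx' .
\]
Since $S_\omega-\sigma_3$ is integrable, the Neumann series of this Volterra equation converges locally uniformly for $\re a\ge0$. Extend $\psi^\leftarrow$ to the plane by \eqref{eq:psi}. Only the bound remains to be proved.

Fix $y$. By Proposition \ref{prop:L1} and dominated convergence, the mean of $d(x,0)+|\int_0^yd(x,\cdot)|$ over $x\in[-\nu-1,-\nu]$ tends to zero. Choose $x_\nu\to-\infty$ along which this function tends to zero. The transport of $\chi$ from $(x_\nu,0)$ to $(x_\nu,y)$ then tends to $\exp(y\sigma_3/2a)$. Hence $|e^{-\theta/2}\psi^\leftarrow|\to1$ at $(x_\nu,y)$. But \eqref{eq:psi} gives $\partial_x|\psi|^2\le(\re a)|\psi|^2$, so $|e^{-\theta/2}\psi^\leftarrow|$ is non-increasing in $x$.
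\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By \eqref{eq:sym}, Lemma \ref{lem:jost} gives three more solutions, normalized at the other ends of the axes. These are $\psi^\downarrow$, defined for $\re a\ge0$, and $\psi^\rightarrow,\psi^\uparrow$, defined for $\re a\le0$. All four satisfy $|e^{-\theta/2}\psi|\le1$. Of their values at the origin, $w^\leftarrow$ and $w^\rightarrow$ tend to $e_1$ as $a\to0$, while $w^\downarrow$ and $w^\uparrow$ tend to $R_{\omega(0,0)/2}\,e_1$ as $a\to\infty$.

The determinant of $\psi^\leftarrow$ and $\psi^\downarrow$ is constant and bounded by $|e^\theta|$, so it vanishes for $\re a>0$. By continuity, $w^\leftarrow$ and $w^\downarrow$ are parallel for $\re a\ge0$. In the same way, $w^\rightarrow$ and $w^\uparrow$ are parallel for $\re a\le0$.

Put $\rho(k)=\det(w^\rightarrow(ik),w^\leftarrow(ik))$. On the $x$-axis, the entry $\beta$ of $H(x_1,x_2)$ satisfies $|\beta(k)|\to|\rho(k)|$ as $x_1\to-\infty$ and $x_2\to+\infty$. For any fixed $\kappa$ and $\eps$, the hypothesis of Lemma \ref{lem:key} eventually holds. So on each interval $[\kappa,2\kappa]$, either $\rho\equiv0$ or $|\rho|\equiv1$. Since $\rho$ is continuous and $\rho(0)=0$, it vanishes for $k\ge0$, and by conjugation for all real $k$.

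The four vectors therefore define a single continuous map $\C\cup\{\infty\}\to\C P^1$. It is holomorphic off the imaginary axis, hence everywhere by Morera's theorem, and so it is rational. Write it as $[p(a)]$, where $p$ is a real polynomial vector of some degree $n$ with coprime components.

Let $\psi$ be the solution of \eqref{eq:psi} with $\psi(0,0)=p(a)$. For each of the four solutions $\psi^\bullet$, in its half-plane, $\psi$ is a constant multiple of $\psi^\bullet$, and so $|e^{-\theta/2}\psi|\le|p(a)|/|w^\bullet(a)|$. Thus, for fixed $(x,y)$, the function $e^{-\theta/2}\psi$ is holomorphic on $\C\setminus\{0\}$, bounded near $0$ and $O(|a|^n)$ near $\infty$. It is a real polynomial, and $\omega$ is an $n$-soliton.
\end{proof}

\section{Singular sets of finite type}\label{sec:count}

\subsection{The expansion of $\tau$}

Let $\omega$ be an $n$-soliton with $n\ge1$. By Proposition \ref{prop:tau}, $\Sigma=\{\arg\tau\in\frac\pi4\Z\}$. Put
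\[
\theta_j=a_jx+y/a_j,\qquad t_j=y/a_j^2-x .
\]
We use multi-indices $r=(r_1,\dots,r_g)$ with $0\le r_j\le n_j$. We write $|r|=\sum r_j$ and $r\cdot\theta=\sum r_j\theta_j$, and $[j]$ is the $j$th unit multi-index.

\begin{lemma}\label{lem:expand}
We have $\tau=\sum_ri^{|r|}P_r\,e^{r\cdot\theta}$, where $P_0=1$ and $P_r$ is a polynomial in $(x,y)$ whose part of highest degree is
\[
C_r\prod_jt_j^{\,r_j(n_j-r_j)},\qquad C_r\ne0 .
\]
Multi-indices that correspond under conjugation of the spectrum have conjugate $P_r$. If the spectrum is real and $a_1<\dots<a_g$, there are signs $s_j$ such that
\begin{equation}\label{eq:sign}
\operatorname{sign}C_r=\prod_js_j^{r_j}(-1)^{r_j(r_j-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le l<n_j$, let $u_{jl}(h)$ and $v_{jl}(h)$ be the coefficients of $z^l$ in $h(a_j+z)$ and $h(-a_j-z)$. At $a=a_j+z$ we have
\begin{equation}\label{eq:E}
c\,e^{\theta-\theta_j}=c(a_j+z)\exp\big(-t_jz+yz^2/a_j^3+O(yz^3)\big)=:\sum_lE_{jl}z^l .
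\end{equation}
Here $E_{jl}$ is a polynomial in $(x,y)$ with highest part $c(a_j)(-t_j)^l/l!$. Order the linear forms by $j$, and then by $l$. Then
\[
\tau=\det\Big(u_{jl}+ie^{\theta_j}\sum_{l'\le l}E_{j,l-l'}\,v_{jl'}\Big)\Big/\det(u_{jl}).
\]
Expand by multilinearity. A contribution to $P_r$ replaces, in the $j$th block, $r_j$ of the forms $u_{jl}$ by $r_j$ distinct forms $v_{jl'}$. Its coefficient is the minor $\det(E_{j,l-l'})$, of degree at most $\sum l-\sum l'$. This bound reaches $r_j(n_j-r_j)$ only when the last $r_j$ values of $l$ and the first $r_j$ values of $l'$ are used. The highest part of the minor is then $c(a_j)^{r_j}(-t_j)^{r_j(n_j-r_j)}$ times
\[
\det\Big(\frac1{(n_j-r_j+l-l')!}\Big)_{0\le l,l'<r_j}=\prod_{l<r_j}\frac{l!}{(n_j-r_j+l)!}>0 .
\]
The determinant of the resulting forms is $\prod_j(-1)^{r_j(r_j-1)/2}$ times a confluent Vandermonde determinant. Its nodes are $a_1,-a_1,a_2,-a_2,\dots$, with multiplicities $n_1-r_1,r_1,n_2-r_2,r_2,\dots$. They are distinct, so $C_r\ne0$.

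For real $a_1<\dots<a_g$, the Vandermonde determinant has the sign of $\prod_j(-1)^{r_j(n_j-r_j)+r_j(n_1+\dots+n_{j-1})}$. This gives \eqref{eq:sign}, with $s_j=(-1)^{n_1+\dots+n_{j-1}}\operatorname{sign}c(a_j)$. The statement on conjugation holds because $c$ and $\Delta$ are real.
\end{proof}

By \eqref{eq:sym}, $\omega(-x,-y)$ is an $n$-soliton with the same spectrum. So it suffices to study half of the plane. Fix a small $\delta>0$, and for large $Y$ consider the segments
\[
\ell_\pm(Y)=\{(x,\pm Y):\ \delta Y\le-x\le Y/\delta\}.
\]
We write $F\asymp G$ if $|F/G|$ is bounded above and below by positive constants, and $c_0$ denotes small positive constants. Since $a_j^2\notin(-\infty,0]$, we have $t_j\asymp Y$ on $\ell_+(Y)$. On this segment, therefore,
\begin{equation}\label{eq:ratio}
\frac{P_{r+[j]}\,e^{(r+[j])\cdot\theta}}{P_r\,e^{r\cdot\theta}}\asymp Y^{\,n_j-2r_j-1}e^{\re\theta_j},\qquad\frac{\partial_xP_r}{P_r}=O(1/Y).
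\end{equation}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $f$ be a simply connected weakly complete pseudospherical wave front. The following are equivalent.

{\rm (i)} The singular set $\Sigma$ has finite type.

{\rm (ii)} For some $n\ge1$, the surface is obtained from a straight line by $n$ B\"acklund transformations and no fewer. That is, after possibly reversing $y$, $\omega$ is an $n$-soliton with real spectrum.

In this case, outside a compact set, $\Sigma$ is the disjoint union of exactly $4n-2$ unbounded monotone analytic arcs.
\end{theorem}

\begin{proof}
The two forms of (ii) agree by Proposition \ref{prop:back}.

\emph{Step 1: (i) implies (ii).} By Theorem \ref{thm:tame}, we may assume that $\omega$ is an $n$-soliton. Since $\Sigma\ne\R^2$, we have $n\ge1$. A monotone set meets only countably many horizontal lines in more than one point. So there are arbitrarily large $Y$ for which $\Sigma$ has at most $m$ points on $\ell_+(Y)$, where $m$ is the number of monotone sets.

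Suppose that the spectrum has a non-real point, of modulus $R$. Among its points of modulus $R$, the least real part is attained by exactly one conjugate pair, say $a_1,\bar a_1$. Take $y=Y$ and $x=-(R^{-2}+s)Y$, with $s\in[s_0,2s_0]$ and $s_0>0$ small. Then
\[
\re\theta_j=Y(|a_j|^{-2}-R^{-2}-s)\re a_j .
\]
The largest term of $\tau$ has $r_j=n_j$ when $|a_j|<R$, and $r_j=0$ otherwise. Its coefficient $P_r$ is a real constant. The next two terms come from adding $a_1$ or $\bar a_1$ once, and all others are exponentially smaller than these two. Hence
\[
\sin\omega=8\re(Fe^{\theta_1})+o(|Fe^{\theta_1}|),\qquad F=\frac{C_{r+[1]}}{C_r}\,t_1^{\,n_1-1}.
\]
As $s$ runs through its interval, $\im\theta_1$ changes by a non-zero multiple of $Y$, while $\arg F$ changes by a bounded amount. So the number of zeros of $\sin\omega$ tends to infinity with $Y$, a contradiction.

\emph{Step 2: the directions of the axes.} From now on the spectrum is real, with $a_1<\dots<a_g$. Far out in a narrow sector about the negative $x$-axis, $\tau\to1$ and $\im\tau\sim P_{[1]}e^{\theta_1}\ne0$. The same holds about the negative $y$-axis, with $g$ in place of $1$. By symmetry, the far part of $\Sigma$ avoids sectors about all four half-axes. For small $\delta$, its points with $x<0$ thus lie on the segments $\ell_\pm(Y)$.

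Let $e$ be the number of $j<g$ with $(-1)^{n_j-1}s_j=s_{j+1}$. We show that, for large $Y$, $\sin\omega$ has $n+e$ zeros on $\ell_+(Y)$ and $n-1-e$ zeros on $\ell_-(Y)$, all of them simple.

\emph{Step 3: the segment $\ell_+(Y)$.} Here $t_j>0$ and $\theta_j-\theta_{j+1}\ge c_0Y$. List the $n$ pairs $(j,l)$, $0\le l<n_j$, in lexicographic order. Each of the quantities $Y^{n_j-2l-1}e^{\theta_j}$ is at least $Y^2$ times the next one.

Write $\tau=\sum_{\nu=0}^ni^\nu\tau_\nu$, where $\tau_\nu$ is the sum of the real terms $P_re^{r\cdot\theta}$ with $|r|=\nu$. By \eqref{eq:ratio}, $\tau_\nu$ is dominated by the single term that uses the first $\nu$ pairs. Put $\lambda_\nu=\tau_\nu/\tau_{\nu-1}$, and let $(j,l)$ be the $\nu$th pair. Then
\[
\operatorname{sign}\lambda_\nu=(-1)^ls_j,\qquad\partial_x\log|\lambda_\nu|=a_j+o(1),\qquad|\lambda_\nu/\lambda_{\nu+1}|\ge c_0Y^2 .
\]
Each $|\lambda_\nu|$ increases along the segment from an exponentially small value to an exponentially large one. All terms have bounded logarithmic derivatives, so the errors $o(1)$ below also have $x$-derivatives $o(1)$.

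On the interval where $1/3\le|\lambda_\nu|\le3$, we have $\tau=i^{\nu-1}\tau_{\nu-1}(1+i\lambda_\nu+o(1))$. This gives one simple zero of $\sin\omega$, near $|\lambda_\nu|=1$. Between the $\nu$th such interval and the next, $\tau/(i^\nu\tau_\nu)$ has real part $1+o(1)$ and imaginary part
\[
\lambda_{\nu+1}(1+o(1))-\lambda_\nu^{-1}(1+o(1)),
\]
of modulus less than $1/2$. This gives one simple zero if $\lambda_\nu\lambda_{\nu+1}>0$, and none otherwise. There are no zeros before the first interval or after the last. The signs of the $\lambda_\nu$ alternate while $j$ is fixed, so the total is $n+e$.

\emph{Step 4: the segment $\ell_-(Y)$.} Here all $\theta_j\le-c_0Y$. So $\tau\to1$, and the zeros of $\sin\omega$ are those of
\[
\im\tau=\sum_jP_{[j]}e^{\theta_j}+O\big(e^{-c_0Y}\max_je^{\theta_j}\big).
\]
This estimate can be differentiated in $x$. As $x$ increases, the largest exponent passes from $\theta_j$ to $\theta_{j+1}$ at $x=-Y/(a_ja_{j+1})$. The point $x=-Y/a_j^2$, where $t_j=0$, lies in the range where $\theta_j$ is largest, at a distance at least $c_0Y$ from its ends.

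The polynomial $P_{[j]}$ has degree $n_j-1$. It is a linear combination of the $E_{jl}$, $l<n_j$, in which the last one occurs. Put $t_j=\xi\sqrt Y$. By \eqref{eq:E}, $Y^{-(n_j-1)/2}P_{[j]}$ converges to a non-zero multiple of the coefficient of $z^{n_j-1}$ in $\exp(-\xi z-z^2/a_j^3)$. This is a rescaled Hermite polynomial in $\xi$, with $n_j-1$ simple real zeros. These account for all the zeros of $P_{[j]}(\cdot,-Y)$, and each gives one simple zero of $\im\tau$.

Any other zero lies near a change of the largest exponent. There the two leading terms have signs $(-1)^{n_j-1}s_j$ and $s_{j+1}$, and their ratio has logarithmic derivative $a_{j+1}-a_j+o(1)$. So there is one simple zero if the signs differ, and none otherwise. The total is $(n-g)+(g-1-e)=n-1-e$.

\emph{Step 5: conclusion.} We have found $2n-1$ simple zeros with $x<0$ on the lines $y=\pm Y$. By symmetry there are $2n-1$ with $x>0$. Hence, outside a compact set, $\Sigma$ consists of $4n-2$ disjoint graphs of analytic functions of $y$.

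Finally, $\Sigma=\{\im\tau^4=0\}$ is definable in the real field with the exponential function. This structure is o-minimal \cite{Wilkie}, so a definable function of one variable is eventually monotone \cite[Ch.~3]{vdD}. The graphs are therefore eventually monotone, which also proves that (ii) implies (i).
\end{proof}

\begin{example}
For $n=1$ we get $\omega=4\arctan(ce^{ax+y/a})$, and $\Sigma$ is a straight line. The surface is the universal cover of the pseudosphere if $a=1$, and one of Dini's surfaces otherwise. By Theorem \ref{thm:main}, these are the only simply connected weakly complete pseudospherical wave fronts whose singular set is a single non-characteristic curve. There is none whose singular set consists of exactly two complete non-characteristic curves with four distinct ends. For $n=2$ there are six ends. For instance, Kuen's surface has
\[
\omega=4\arctan\frac{x-y}{\cosh(x+y)},
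\]
and its singular curves are $x=y$ and $x-y=\pm\cosh(x+y)$.
\end{example}

We end this section by showing that the hypothesis of Theorem \ref{thm:tame} is also necessary.

\begin{proposition}\label{prop:converse}
Every multi-soliton, with real spectrum or not, is tame.
\end{proposition}

\begin{proof}
We may assume that $\omega$ is an $n$-soliton with $n\ge1$. Consider the curves
\[
\re\theta_j+(n_j-2l-1)\log y=0,\qquad0\le l<n_j,\quad y\ge y_0 .
\]
For large $y_0$ they are monotone, with slopes tending to $-|a_j|^2$. Take a point of $\ell_+(Y)$ at a large horizontal distance $s$ from the nearest of them. By \eqref{eq:ratio}, one term of $\tau$ exceeds all others by a factor $c_0e^{c_0s}$. Being unique, its multi-index is invariant under conjugation, so the term is real or imaginary. Hence $\sin\omega=O(e^{-c_0s})$.

The opposite sector is treated by symmetry. In one of the two remaining sectors all $\re\theta_j\le-c_0(|x|+|y|)$, so $\sin\omega$ decays exponentially there, and by symmetry in the other. Since the slopes of the curves are bounded away from $0$ and $\infty$, the integral of $|\sin\omega|$ over a rectangle that misses them is uniformly bounded.
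\end{proof}

\section{The case of a compact singular set}\label{sec:ends}

A closed singular curve need not lift to a set of finite type, so this case needs its own argument.

\begin{theorem}\label{thm:ends}
{\rm (i)} Let $f:\mathbb S^1\times[0,\infty)\to\R^3$ be an immersion with $K=-1$ that is complete, or only weakly complete. Then a neighbourhood of infinity is mapped by a finite covering onto a neighbourhood of an end of a pseudosphere.

{\rm (ii)} A non-compact weakly complete pseudospherical wave front with compact singular set is a finite covering of the pseudosphere.
\end{theorem}

\begin{proof}
(i) The metric $dx^2+dy^2$ is flat and complete. We recall the structure of such an end. We may take its boundary to be polygonal. If there are essential loops of bounded length arbitrarily far out, the holonomy is a translation, and there is a closed geodesic. Otherwise there is a shortest essential loop. In both cases we obtain a closed polygon whose angles on the side of the end are at least $\pi$. The part beyond it consists of a half-strip on each side and a sector at each vertex. If there are no sectors, it is a half-cylinder. If there are, its universal cover contains half-planes with boundaries in every direction.

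A half-plane with null boundary cannot be free of singular points. For example, on $\{x>x_0\}$ the difference $\omega(x_2,y)-\omega(x_1,y)$ would be strictly monotone in $y$, for $x_1<x_2$. But by Lemma \ref{lem:haz} it tends to zero along sequences $y\to\pm\infty$. So the end is a half-cylinder whose closed geodesics are not null.

After changes of sign and a boost, we have a solution on $\{t\le0\}$, where $t=x+y$, which has period $l$ in $s=x-y$ and satisfies $0<\omega<\pi$. By Lemma \ref{lem:haz},
\[
\omega(x_2,y)-\omega(x_1,y)=\int_{x_1}^{x_2}\!\!\int_{-\infty}^y\sin\omega .
\]
Thus $\omega$ increases with $x$, and in the same way with $y$. If $w(t)$ is the mean of $\omega$ over a period, it follows that $w(t-l)\le\omega(t,s)\le w(t+l)$ for $t\le-l$. So $\omega$ tends uniformly to its infimum as $t\to-\infty$. The infimum is $0$, because quadrants have finite area.

The equation now reads $\omega_{tt}-\omega_{ss}=\sin\omega$. For large negative $t$, it gives $w''\ge(0.9)^2w$. Multiplying by $w'\ge0$ and integrating gives $w'\ge0.9\,w$, so $\omega=O(e^{0.9t})$. Then $w''=w+O(e^{2.7t})$, and therefore $w$ and $\omega$ are $O(e^t)$.

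Put $v=\omega-w$, and let $\|\cdot\|$ be the $L^2$ norm over a period. Then $v_{tt}-v_{ss}-v=F$, where $F$ is $\sin\omega-\omega$ minus its mean. Hence
\[
\|F\|\le\|(\sin\omega-\omega)-(\sin w-w)\|\le Ce^{2t}\|v\| .
\]
The Fourier coefficient of frequency $\xi\ne0$ satisfies $v_\xi''=(1-\xi^2)v_\xi+F_\xi$. No non-zero solution of the homogeneous equation is $O(e^t)$ as $t\to-\infty$. So $v_\xi(t)=\int_{-\infty}^tG_\xi(t-t')F_\xi(t')\,dt'$, where the fundamental solution satisfies $|G_\xi(u)|\le\sinh u$ for $u\ge0$. By Minkowski's inequality,
\[
\sup_{t\le t_0}e^{-t}\|v\|\le Ce^{2t_0}\sup_{t\le t_0}e^{-t}\|v\|<\infty .
\]
Thus $v=0$ for large negative $t$. There $w''=\sin w$ and $w\to0$, so $w=4\arctan(ce^t)$ with $c>0$.

Undoing the boost, we have $\omega=4\arctan(ce^{ax+y/a})$ near infinity, for some $a>0$, and the period is the vector $\frac l2(1/a,-a)$. As $t\to-\infty$, the function $\omega$ and its derivatives tend to zero. Since $|f_{xx}|=|\omega_x|$, $|f_{xy}|=|\sin\omega|$ and $|f_{yy}|=|\omega_y|$, the vectors $f_x$ and $f_y$ are then close to one constant unit vector along a period. The length of the increment of $f$ over a period therefore tends to $\frac l2|1/a-a|$. This increment is zero, so $a=1$ and the surface is the pseudosphere.

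(ii) The surface is flat, complete and non-compact, so it has an annular end, which we may take to be regular. By the proof of (i), the solution on the universal cover is $4\arctan(ce^{x+y})$ on a half-plane $\{x+y<t_0\}$. By uniqueness in the Cauchy problem for \eqref{eq:sg}, it has this form everywhere. The deck transformations preserve $f$, so they are translations by whole turns around the axis of the pseudosphere. They are not all trivial, because the singular set is compact.
\end{proof}

\end{document}
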